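\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\huge Rotating Black Holes in Modified Algebraic Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The vacuum equation of Modified Algebraic Gravity has static solutions that imitate a mass, a charge, a cosmological constant and a Rindler acceleration. They are known for a few choices of the eigenvalue $\gamma_1(r)$ that couples gravity to the substratum. We add the angular momentum. For an arbitrary $\gamma_1(r)$, we prove that every static black hole with $g_{tt}g_{rr}=-1$ that satisfies explicit non-degeneracy conditions on its horizon belongs to a family of exact, slowly rotating black holes with the same eigenvalue function. In particular, we obtain rotating black holes with charge, cosmological constant and Rindler acceleration. For $\gamma_1=-Ar$ we find the rotating solutions in closed form, with no smallness assumption. They exhaust the solutions of Carter's form with non-constant scalar curvature.
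\end{abstract}

Pacs numbers: 04.50.Kd, 04.70.Bw, 04.20.Jb

\section{Introduction}

Black holes are among the first objects on which a modification of General Relativity (GR) is tested. The static ones follow from ordinary differential equations. The observed ones rotate, and rotation is harder to obtain: the equations become partial, and the Newman--Janis algorithm is not reliable outside GR \cite{hansen}.

Guided by gauge theory, Mignani, Pessa and Resconi \cite{resconi} built a theory from the double commutator of covariant derivatives, in which gravity interacts with a vector substratum. They found an approximate solution of Schwarzschild type. The formalism was later related to Rastall's theory \cite{licata}. Daouda, Rodrigues and Houndjo \cite{drh}, who called their version Modified Algebraic Gravity, reduced the vacuum equation to $\nabla_\mu R^{\mu\nu}+\gamma_\mu R^{\mu\nu}=0$. They obtained exact static and spherical solutions for six radial eigenvalues $\gamma_1(r)$. One of these contains the linear potential associated with a Rindler acceleration \cite{grumiller}. In Riemannian signature the same equation defines the $f$-Yamabe metrics of Catino and Mastrolia \cite{catino}, who gave examples and obstructions.

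Two rotating solutions are immediate: Kerr, which is Ricci flat, and Kerr--Newman--(anti) de Sitter for $\gamma_\mu=0$. To our knowledge, no rotating black hole has been found in which the coupling $\gamma_\mu R^{\mu\nu}$ is different from zero.

In this paper we construct such black holes. Theorem 1 treats an arbitrary eigenvalue and small angular momentum. Its solutions satisfy the full nonlinear equation and are not truncated expansions. Theorem 2 gives closed formulas for the linear eigenvalue. Several of our tools have known origins. A radial frame dragging function is the starting point of Hartle's scheme \cite{hartle}. The implicit function theorem was applied to slowly rotating stars by Heilig \cite{heilig}, and compactly supported corrections for an underdetermined curvature equation were used by Corvino \cite{corvino}. What makes these tools work here is a line element for which the field equation can be integrated radially with no loss of angular derivatives.

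Section 2 recalls the theory and its static solutions. Section 3 contains the line element, the existence theorem and the particular cases. We conclude in Section 4.

\section{Basic Concepts of the Theory}

\subsection{The Modified Algebraic Gravity}

Without matter, the equation of motion of \cite{drh} is
\begin{equation}
(\nabla_\mu R^{\mu\nu})K_\nu+R^{\mu\nu}\nabla_\mu K_\nu=0,\label{scalar}
\end{equation}
where $K_\nu$ is the substratum field. In \cite{drh} one sets $\nabla_\mu K_\nu=\gamma_\mu K_\nu$ and then makes the stronger demand that the coefficient of $K_\nu$ vanish. By the Bianchi identity, this reads
\begin{equation}
\tfrac12\partial_\nu R+\gamma_\mu R^{\mu}_{\ \nu}=0.\label{eq}
\end{equation}
This is the equation solved in \cite{drh}, and it is our field equation. It is invariant under $g\to-g$, and we use the signature $(-,+,+,+)$. We always require $\gamma=d\Phi$ for a scalar $\Phi$, as holds in all the static solutions. Without such a restriction, any metric with invertible Ricci tensor would solve (\ref{eq}) for some $\gamma$.

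The eigenvalue condition needs a correction. Taken literally, it makes $e^{-\Phi}K_\nu$ parallel, so that $R^\lambda_{\ \alpha\mu\nu}K_\lambda=0$ (see \cite{hall} on recurrent vectors). The static metric (\ref{static}) below has a diagonal curvature operator, with eigenvalue $-F'/2r$ on the planes $t\theta$, $t\varphi$, $r\theta$ and $r\varphi$. Hence $K_\nu=0$ unless $F$ is constant. However, only the symmetric part
\begin{equation}
\nabla_{(\mu}K_{\nu)}=\gamma_{(\mu}K_{\nu)}\label{sym}
\end{equation}
enters (\ref{scalar}), and (\ref{sym}) is solved by $K_\nu=e^{\Phi}\xi_\nu$ for any Killing vector $\xi$. So every stationary solution of (\ref{eq}), those of \cite{drh} and ours alike, carries a regular nonzero field satisfying (\ref{scalar}) and (\ref{sym}).

\subsection{The Static Solutions}

For
\begin{equation}
dS^2=-F(r)dt^2+\frac{dr^2}{F(r)}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad\gamma=\gamma_1(r)dr=d\Phi_0,\label{static}
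\end{equation}
the radial and angular Ricci eigenvalues and their difference are
\begin{equation}
\lambda_1=-\frac{F''}{2}-\frac{F'}{r},\qquad\lambda_2=\frac{1-F-rF'}{r^2},\qquad\sigma=\lambda_1-\lambda_2=\frac r2\lambda_2'.
\end{equation}
Equation (\ref{eq}) becomes $(\lambda_1+\lambda_2)'+\gamma_1\lambda_1=0$. With $F=1+f$ and $\vartheta=r\partial_r$, the left side is $-\mathcal Lf/2r^3$, and we recover the linear equation of \cite{drh},
\begin{equation}
\mathcal Lf\equiv(\vartheta+1)(\vartheta^2-4)f+r\gamma_1\,\vartheta(\vartheta+1)f=0.\label{ode}
\end{equation}
The mass term $1/r$ is always a solution, and it does not contribute to $\lambda_1$ or $\lambda_2$. Where $\sigma\ne0$, the equation can also be written
\begin{equation}
r\gamma_1\lambda_2/\sigma=-4-r\gamma_1-\vartheta\ln|\sigma|.\label{ratio}
\end{equation}

\section{New Rotating Solutions in Modified Algebraic Gravity}

\subsection{The Line Element}

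Let $u=\cos^2\theta$ and consider
\begin{equation}
dS^2=-N^2dt^2+\frac{dr^2}{\mathcal F(r)}+V^2d\theta^2+W^2\sin^2\theta\,\big(d\varphi-\omega(r)dt\big)^2,\label{metric}
\end{equation}
where $N$, $V$, $W$ and $\Phi$ depend on $(r,u)$. The $t$ and $\varphi$ components of (\ref{eq}) vanish by the symmetry $(t,\varphi)\to(-t,-\varphi)$. With $X=W\sin\theta$, the Codazzi equation of the surfaces $r=\mathrm{const}$ gives
\begin{equation}
R_{r\theta}=-\frac VX\,\partial_r\Big(\frac{X_\theta}{V}\Big)-\frac VN\,\partial_r\Big(\frac{N_\theta}{V}\Big).
\end{equation}
We take as free functions $\mathcal F$, $W$, $\omega$ and a function $n(r,u)$ supported in a compact radial interval where $\mathcal F>0$. We determine $V$, $N$ and an auxiliary function $m$ from
\begin{equation}
V=\frac{W-2(1-u)W_u}{\beta},\qquad N=\sqrt{\mathcal F}+\int_0^uVn\,du,\qquad m=-2\int_r^\infty\frac{Wn_r}{N}\,dr,\label{aux}
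\end{equation}
where $\beta=1+(1-u)m$. Outside that interval, $N^2=\mathcal F$. These definitions give $X_\theta/V=\beta\cos\theta$ and $N_\theta/V=-n\sin2\theta$, and therefore $R_{r\theta}=0$ identically.

Let a dot denote $\sqrt{\mathcal F}\,\partial_r$, and set
\[
\mathcal D=1-3u+2u(1-u)\partial_u,\qquad B=\frac{(1-u)W^2\dot\omega^2}{2N^2},\qquad H=\frac R2-R^r_{\ r}.
\]
The Gauss and Riccati equations of the same surfaces give
\begin{align}
R^r_{\ r}&=-\frac{\ddot N}{N}-\frac{\ddot V}{V}-\frac{\ddot W}{W}+B,\label{Rrr}\\
R^\theta_{\ \theta}&=\frac{1+\mathcal Dm}{VW}-\frac{2(\mathcal Dn+un)}{VN}-\frac{\ddot V}{V}-\frac{\dot V}{V}\Big(\frac{\dot N}{N}+\frac{\dot W}{W}\Big),\\
H&=\frac{1+\mathcal Dm-\dot V\dot W}{VW}-\frac{2(\mathcal Dn+un)}{VN}+\frac{2u\beta n}{WN}-\frac{\dot N}{N}\Big(\frac{\dot V}{V}+\frac{\dot W}{W}\Big)-\frac B2.\label{H}
\end{align}
No angular derivative of $V$ appears in these formulas. What remains of (\ref{eq}) is
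\begin{equation}
\tfrac12\partial_rR+R^r_{\ r}\,\Phi_r=0,\qquad\tfrac12\partial_uR+R^\theta_{\ \theta}\,\Phi_u=0.\label{two}
\end{equation}

The axis is automatically regular. Indeed $V=W$ at $u=1$, and the angular metric is $W^2d\Omega^2+(V^2-W^2)(1-u)^{-1}(d\cos\theta)^2$. Near a simple zero $r_h$ of $\mathcal F$, the coordinates $dv=dt+dr/\mathcal F$ and $d\tilde\varphi=d\varphi+\omega\,dr/\mathcal F$ give
\begin{equation}
dS^2=-\mathcal Fdv^2+2\,dv\,dr+V^2d\theta^2+X^2(d\tilde\varphi-\omega\,dv)^2.\label{EF}
\end{equation}
So $r=r_h$ is a regular Killing horizon, generated by $\partial_v+\omega(r_h)\partial_{\tilde\varphi}$. Finally, the Komar angular momentum of a sphere is
\begin{equation}
J_K(r)=-\frac18\int_0^\pi\frac{VX^3\dot\omega}{N}\,d\theta.\label{komar}
\end{equation}

\subsection{Solutions for an Arbitrary Eigenvalue}

Let $\gamma_1$ be smooth for $r>0$, and let $F=1+f$ solve (\ref{ode}) with $F(r_h)=0$ and $F'(r_h)>0$. We assume that $\gamma_1\sigma\ne0$ at $r_h$, and that
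\begin{equation}
L_h\equiv r^2\Big(2\lambda_1-\lambda_2-\frac{F'\gamma_1\lambda_2}{2\sigma}\Big)\Big|_{r_h}\ \notin\ \mathcal S\equiv\{2j(2j+1):j=1,2,\dots\}.\label{nonres}
\end{equation}
We consider two behaviours at large distance.
\begin{enumerate}
\item[(a)] \emph{Screened rotation.} Choose any $r_1>r_h$ such that $F\gamma_1\sigma$ has no zero in $(r_h,r_1]$. Such an $r_1$ always exists. Choose any smooth $\omega_0(r)$ that vanishes for $r\ge r_1$ and has $\omega_0'(r_h)=-6/r_h^4$.
\item[(b)] \emph{Rotation visible at infinity.} Take $\omega_0=2/r^3$. Assume that $F\gamma_1\sigma$ has no zero for $r>r_h$, and that the static solution has power-law behaviour in the following sense. As $r\to\infty$, $F$ has a limit in $(0,\infty]$ and $r\gamma_1$ has a finite limit. For $G=F,\gamma_1,\sigma$, the function $\vartheta\ln|G|$ has a finite limit and bounded $\vartheta$-derivatives of all orders. For $G=\sigma$ this limit exceeds $-6$.
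\end{enumerate}

\begin{theorem}
Fix an integer $k\ge1$ and a number $\eta>0$. In either case, for all sufficiently small $J$, equation (\ref{eq}) has an exact solution of the form (\ref{metric}), with $\omega=J\omega_0$ and the following properties.
\begin{enumerate}
\item[(i)] The metric is of class $C^{k+2}$ on the axis and across the non-degenerate horizon $r=r_h$. It reduces to (\ref{static}) at $J=0$. The horizon has angular momentum $J+O(J^3)$.
\item[(ii)] The eigenvalue is the prescribed one: $\gamma=\gamma_1(\bar r)d\bar r$, where the radial coordinate $\bar r=r(1+O(J^2))$ equals the circumferential radius on the equatorial plane.
\item[(iii)] There is a constant $c=O(J^2)$ such that, in case (a), the solution for $r\ge r_1$ is the static one with $F$ replaced by $F+c/r$. In case (b),
\[
N^2=\mathcal F=F+\frac cr+O(r^{\eta-4}),\qquad\frac Vr,\ \frac Wr=1+O(r^{\eta-4}/F)
\]
at large $r$, and the angular momentum at infinity is $J$.
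\end{enumerate}
\end{theorem}

\begin{proof}
We write (\ref{two}) as a smooth equation between Banach spaces and construct a right inverse of its linearization. Regularity at the horizon leaves two free functions of $u$, while matching to the outer region imposes three conditions. The function $n$ supplies the missing freedom.

\medskip\noindent\emph{Step 1. Angular spaces.}
Let $\mathcal B^s$ be the Banach algebra of real series $G=\sum G_ju^j$ with norm $\sum(1+j)^s2^j|G_j|$. Let $\mathcal B_0^s$ be the subspace $G(0)=0$, and write $[G]=G-G(0)$. We need three facts.

First, $(G,\tilde G)\mapsto\int_0^uG\,\tilde G_u\,du$ is a bounded bilinear map $\mathcal B^0\times\mathcal B^0_0\to\mathcal B^0_0$. Indeed, it sends $(u^i,u^j)$ to $ju^{i+j}/(i+j)$.

Second, define $\mathcal Aw=[w-(1-u)w_u]$ and $\Delta Y=[2\mathcal DY_u]$. The latter is the Laplacian of the sphere modulo constants. For $j\ge1$, up to constant terms,
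\[
\mathcal Au^j=(j+1)u^j-ju^{j-1},\qquad\Delta u^j=-2j(2j+1)u^j+2j(2j-1)u^{j-1}.
\]
In each case the second term has norm at most $1/2$ relative to the first. By the Neumann series, $\mathcal A:\mathcal B_0^1\to\mathcal B_0^0$ and $\Delta:\mathcal B_0^2\to\mathcal B_0^0$ are isomorphisms.

Third, $\Delta+L:\mathcal B_0^2\to\mathcal B_0^0$ is an isomorphism if $L\notin\mathcal S$. It has index zero, because the inclusion is compact. An element of its kernel obeys $(2j+2)(2j+1)Y_{j+1}=(2j(2j+1)-L)Y_j$ for $j\ge1$. If it were nonzero, its radius of convergence would be $1$, which is impossible in $\mathcal B^2$.

\medskip\noindent\emph{Step 2. The radial profile of $n$.}
Consider the following linear system, which will turn out to be the adjoint of the linearized equations:
\begin{equation}
T'=\frac{U_2}{r^2},\qquad\sigma Z'=-\lambda_1'Z-\lambda_2U_2,\qquad U_1'=\frac{2U_1-U_2}{r}+\frac{T-\frac12F'\gamma_1Z}{F},\label{adj}
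\end{equation}
where $U_2=\gamma_1Z-U_1$. We impose $T=Z=0$ and $U_1=-1$ at $r_h$.

The averaging operator $G\mapsto(r-r_h)^{-1}\int_{r_h}^rG$ is bounded on every $C^j$. Hence the first two equations express $T/F$ and $Z/F$ boundedly in terms of $U_1$, and the integrated third equation is a contraction near $r_h$. Its solution is smooth by induction. It extends to $[r_h,r_1]$ in case (a) and to $[r_h,\infty)$ in case (b). Define
\[
\chi=\frac{F'}{2F}-\frac1r,\qquad S=\big(F\chi\,(2U_1+U_2)-T\big)'.
\]
At the horizon, (\ref{adj}) gives $Z'=-\lambda_2/\sigma$ and $U_1'=-3/r+1/(r^2F')-\gamma_1Z'/2$. Therefore, at $r=r_h$,
\[
\chi T=\frac1{2r^2},\qquad S=-\frac{F''}2-\frac{F'}{2r}-\frac1{2r^2}+\frac{F'\gamma_1Z'}{4}=\frac{L_h}{2r^2}.
\]
We use (\ref{nonres}) only through its consequence
\begin{equation}
S\not\equiv L\,\chi T\quad\text{for every }L\in\mathcal S.\label{weak}
\end{equation}
By (\ref{weak}) we can fix a smooth $\nu(r)$, compactly supported in the interior of the interval, such that
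\begin{equation}
\int\nu\chi T\,dr=1,\qquad L\equiv\int\nu S\,dr\notin\mathcal S.\label{nu}
\end{equation}
Indeed, if $S$ is a constant multiple of $\chi T$, the second condition follows from the first. Otherwise we can arrange $L=0$.

\medskip\noindent\emph{Step 3. The nonlinear map.}
The unknowns are $f_1(r)$, $w(r)\in\mathcal B_0^1$, $\psi(r)\in\mathcal B_0^0$ and an $r$-independent $Y\in\mathcal B_0^2$. We set
\begin{equation}
\mathcal F=F+f_1-\frac{r_hf_1(r_h)}{r},\quad W=r(1+w),\quad\Phi=\Phi_0+\psi,\quad n=\frac{\sqrt F}{r}\,\nu\,Y_u.
\end{equation}
Write $\hat\lambda_1=R^r_{\ r}-\lambda_1$, $\hat\lambda_2=R^\theta_{\ \theta}-\lambda_2$ and $\hat H=H-\lambda_2$, and define
\begin{align}
E_0&=\big(\partial_r(\hat\lambda_1+\hat H)+\gamma_1\hat\lambda_1\big)\big|_{u=0},\\
E_1&=[\hat\lambda_1+\hat H]+\lambda_2\psi+\int_0^u\hat\lambda_2\psi_u\,du,\\
E_2&=\sigma\psi'-\frac{2\sigma}r\psi+\gamma_1[\hat\lambda_1]+\hat\lambda_1\psi'-\partial_r\int_0^u\hat\lambda_2\psi_u\,du.
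\end{align}
The left sides of (\ref{two}) are $E_0+E_2+\partial_rE_1$ and $\partial_uE_1$. So it suffices to solve $E\equiv(E_0,E_1,E_2)=0$.

Fix $r_0<r_h$ close to $r_h$, and put $\varrho=r^{\eta-6}$. In case (a), let $C^j(G)$ denote the $C^j$ functions on $[r_0,\infty)$ that vanish for $r\ge r_1$; the weight $G$ then plays no role. In case (b), let it denote the $C^j$ functions whose $\vartheta$-derivatives of order at most $j$ are $O(|G|)$ at infinity. In that case we decrease $\eta$ so that $\varrho/\sigma\to0$. With the natural norms, we take
\[
f_1\in C^{k+3}(r^2\varrho),\qquad w,\ (r-r_h)w'\in C^{k+2}(r^2\varrho/F),\qquad\psi\in C^{k+1}(r\gamma_1\varrho/\sigma),
\]
\[
E_0\in C^k(\varrho/r),\qquad E_1\in C^{k+1}(\varrho),\qquad E_2\in C^k(\gamma_1\varrho),
\]
where $E_1$ and $E_2$ have values in $\mathcal B_0^0$. We claim that $E$ is a smooth function of $(f_1,w,\psi,Y)$ and $J^2$ near zero. There are three regions to check.

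On a compact interval containing the support of $\nu$, (\ref{aux}) is a fixed point equation for $m\in C^{k+3}$ with values in $\mathcal B^1$. It is a contraction for small $Y$. So $m,N\in\mathcal B^1$ and $V\in\mathcal B^0$ depend smoothly on the unknowns. To the left of this interval $m$ is independent of $r$, and to the right it is zero.

Near the horizon, $N^2=\mathcal F$ and $\mathcal F(r_h)=0$. The expressions (\ref{Rrr})--(\ref{H}) are then affine in $\mathcal F,\mathcal F',\mathcal F''$. They contain $V''$ and $W''$ only multiplied by $\mathcal F$. Hence they are $C^{k+1}$ with values in $\mathcal B^0$.

At large $r$ in case (b), each term of $\hat\lambda_1,\hat\lambda_2,\hat H$ has the size of $f_1/r^2$, of $Fw/r^2$, or of $B=O(J^2r^{-6})$. The same holds for the $\vartheta$-derivatives. So the hatted quantities lie in $C^{k+1}(\varrho)$.

The claim now follows from the first fact of Step 1, because $r\gamma_1$, $\varrho/\sigma$ and, by (\ref{ratio}), $r\gamma_1\lambda_2/\sigma$ are bounded with all their $\vartheta$-derivatives. Also, $E=0$ at the origin.

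\medskip\noindent\emph{Step 4. The linearized equations.}
To first order, (\ref{aux}) gives
\[
\delta N/N=\nu Y,\qquad m=2(\nu+\mu)Y_u,\qquad\mu(r)=-\int_r^\infty\chi\nu\,dr.
\]
Let $y=[\delta V+\delta W]/2r=\mathcal Aw-\frac12[(1-u)m]$. By Step 1 we may use $y$, with values in $\mathcal B_0^0$, in place of $w$. The linear parts of $[\hat\lambda_1]$ and $[\hat H]$ are
\begin{align}
\delta\lambda_1&=-2Fy''-\Big(F'+\frac{4F}r\Big)y'-\Big(F\nu''+\frac32F'\nu'\Big)Y,\\
\delta H&=\frac{\mu\Delta Y-2y}{r^2}-\Big(F'+\frac{2F}r\Big)y'-\frac{2F}r\nu'Y.
\end{align}
For given sources $e_1,e_2$ we must solve
\begin{equation}
\delta\lambda_1+\delta H+\lambda_2\psi=e_1,\qquad\sigma\psi'-\frac{2\sigma}r\psi+\gamma_1\delta\lambda_1=e_2.\label{lin}
\end{equation}
For $Y=0$ these are ordinary differential equations with scalar coefficients:
\begin{align}
(r^3Fy')'&=-ry+\tfrac12r^3(\lambda_2\psi-e_1),\label{l1}\\
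\sigma\psi'&=\Big(\frac{2\sigma}r+\gamma_1\lambda_2\Big)\psi-\gamma_1\Big(\frac{2y}{r^2}+\Big(F'+\frac{2F}r\Big)y'\Big)+e_2-\gamma_1e_1.\label{l2}
\end{align}
A nonzero $Y$ adds sources that are smooth in $r$ and vanish to the right of the support of $\nu$.

\emph{Inner solutions.} Integrate (\ref{l1}) from $r_h$, where $Fy'=0$. This expresses $y'$ through the averaging operator. The contraction argument of Step 2 then gives a unique solution for any data $y(r_h),\psi(r_h)\in\mathcal B_0^0$. By induction, $\psi\in C^{k+1}$ and $y,Fy'\in C^{k+2}$, as required.

\emph{Outer solution.} In case (a), put $r_2=r_1$ and take the zero solution on $[r_2,\infty)$. In case (b), use the vector
\[
\Xi=\frac1\varrho\Big(\frac{Fy}{r^2},\ \frac{F\vartheta y}{r^2},\ \frac{\sigma\psi}{r\gamma_1}\Big).
\]
Equations (\ref{l1}) and (\ref{l2}) become $\vartheta\Xi=\mathsf M(r)\Xi$ plus a bounded source. By the hypotheses and (\ref{ratio}), $\mathsf M(r)$ tends to $\mathsf M_0-\eta$, with $\mathsf M_0$ independent of $\eta$. After decreasing $\eta$ slightly, this limit has no eigenvalue on the imaginary axis, so its Green function decays exponentially in $\ln r$. For $r_2$ large, a Neumann series gives a bounded solution on $[r_2,\infty)$ that depends linearly and continuously on the source. Its derivatives are bounded by the equation. We take $r_2$ beyond the support of $\nu$.

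\medskip\noindent\emph{Step 5. Matching.}
To join the two solutions, it suffices to show that for $e_1=e_2=0$ the map
\begin{equation}
\big(y(r_h),\psi(r_h),Y\big)\longmapsto(y,y',\psi)(r_2)\label{match}
\end{equation}
is an isomorphism onto $(\mathcal B_0^0)^3$. With $s=\delta\lambda_1+\delta H$, the homogeneous equations (\ref{lin}) imply
\[
s+\lambda_2\psi=0,\qquad s'+\gamma_1\delta\lambda_1+\lambda_1\psi'=0.
\]
Multiply the first by $Z'-U_2$ and the second by $Z$, and add. The equation for $Z$ in (\ref{adj}) says that $(\lambda_1Z)'=\lambda_2(Z'-U_2)$, so the sum is
\[
(\sigma Z\psi)'+U_1\delta\lambda_1-U_2\delta H=0.
\]
The other two equations of (\ref{adj}) give
\begin{align*}
U_1\delta\lambda_1-U_2\delta H={}&(2Ty-2FU_1y')'-T'\mu\,\Delta Y\\
&+\Big(\frac{2F}rU_2\nu'-U_1\big(F\nu''+\tfrac32F'\nu'\big)\Big)Y,
\end{align*}
and also
\[
(FU_1)'-\tfrac32F'U_1+\frac{2F}{r}U_2=T-F\chi(2U_1+U_2).
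\]
Now integrate over $[r_h,r_2]$ by parts. Since $Z=T=F=0$ at $r_h$ and $\mu(r_2)=0$, we obtain from (\ref{nu})
\begin{equation}
\big(\sigma Z\psi+2Ty-2FU_1y'\big)\big|_{r_2}=-(\Delta+L)Y.\label{green}
\end{equation}
For $Y=0$, the map (\ref{match}) is a real $3\times2$ matrix. It has rank two, by uniqueness for the regular system on $(r_h,r_2]$. The left side of (\ref{green}) is a real linear form in $(y,y',\psi)(r_2)$ that annihilates both columns. It is not the zero form, because $\Delta+L\ne0$. Complete the two columns to a basis of $\mathbb R^3$ by a vector on which this form equals one. In that basis (\ref{match}) is triangular, with diagonal entries $1$, $1$ and $-(\Delta+L)$. By Step 1 it is an isomorphism. Thus (\ref{lin}) has a bounded linear solution operator.

\medskip\noindent\emph{Step 6. Conclusion of the proof.}
The linear part of $E_0$ is $-\mathcal Lf_1/2r^3$ plus terms in $w$ and $Y$, which are now known. The operator $\mathcal L$ is regular for all $r>0$, and in case (b) its coefficients in (\ref{ode}) converge. So we solve for $f_1$ at large $r$ as in Step 4, having excluded finitely many more values of $\eta$, and continue the solution inward.

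The derivative of $E$ therefore has a bounded right inverse. The implicit function theorem gives a solution of $E=0$ with $(f_1,w,\psi,Y)=O(J^2)$.

Properties (i) and (iii) follow from (\ref{EF}), (\ref{komar}) and the choice of spaces, with $c=-r_hf_1(r_h)$. On the support of $\psi$, the ratios $\psi/(r\gamma_1)$ and $\psi'/\gamma_1$ are uniformly $O(J^2)$. Hence $\Phi_0(\bar r)=\Phi$ defines a radial coordinate $\bar r=r(1+O(J^2))$, and $\gamma=\gamma_1(\bar r)d\bar r$. On the equator $w=\psi=0$, so $\bar r=r=X$. This proves (ii).
\end{proof}

Condition (\ref{nonres}) is often automatic. At the horizon $r^2\lambda_2=1-rF'<1$, and $2\lambda_1-\lambda_2=\lambda_2+2\sigma$. Hence
\begin{equation}
\sigma<0\ \text{ and }\ \gamma_1\lambda_2\le0\ \text{ at }r_h\quad\Longrightarrow\quad L_h<1.\label{suff}
\end{equation}

\subsection{Particular Eigenvalues}

We now turn to the eigenvalues of \cite{drh}. Throughout, $A\neq0$ is a constant and the horizons are non-degenerate.

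\begin{enumerate}

\item \emph{The case $\gamma_1=-A/r^2$.} The static solution of \cite{drh} can be written as
\begin{equation}
F=1-\frac{2M}r-\frac\Lambda3\Big(r^2-Ar+\frac{A^2}2\Big)+\frac{24q^2r^2}{A^4}\sum_{j\ge4}\frac{(-A/r)^j}{j!}.\label{rindler}
\end{equation}
It has mass $M$, cosmological constant $\Lambda$, Rindler acceleration $\Lambda A/6$ and a charge term $q^2/r^2$. One finds
\[
\sigma=\frac{\Lambda A(2r-A)}{6r^2}-\frac{12q^2}{A^3r^2}\Big((2r+A)e^{-A/r}-2r+A\Big).
\]
For $q\ne0$ the second term is negative, because $(2+s)e^{-s}-2+s$ has the sign of $s$. Let $r_h$ be the largest zero of $F$. Both $F$ and $\sigma$ are convergent Laurent series at infinity.

Suppose first that $\Lambda=0$, $q\ne0$ and $A>0$. Then $\sigma<0$ and $\sigma\sim-2q^2/r^4$, so $\lambda_2$ decreases to zero and is positive. By (\ref{suff}), Theorem 1(b) applies to every such black hole.

Suppose next that $\Lambda<0$ and that $\sigma$ has no zero for $r\ge r_h$. This holds for all $q$ if $0<A<2r_h$, and also if $A<0$ and $q=0$. Here $\sigma\sim\Lambda A/3r$. We verify (\ref{weak}) directly. With $\zeta=\gamma_1Z$ and $\tau=rT/F$, the system (\ref{adj}) becomes
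\[
\vartheta U_1=3U_1-2\zeta+\tau,\qquad\vartheta\zeta=-3U_1,\qquad\vartheta\tau=-\tau,
\]
up to coefficients of order $1/r$. The eigenvalues are $(3\pm\sqrt{33})/2$ and $-1$. They are real and distinct, and the error is integrable in $\ln r$. By Levinson's theorem \cite{levinson}, every nonzero solution is then asymptotic to a power of $r$ times an eigenvector.

Since $F\chi\to-\Lambda A/6\neq0$, the identity $S\equiv L\chi T$ would force $\tau-2\zeta=L\tau$ on that eigenvector. The first two eigenvectors have $\tau=0$ and $\zeta\ne0$, so they fail this test. The third is $(U_1,\zeta,\tau)=(1,3,2)$, which gives $L=-2\notin\mathcal S$. So (\ref{weak}) holds, and the conclusion of Theorem 1(b) follows with no exceptional masses.

We have thus obtained vacuum black holes with mass, charge, cosmological constant, Rindler acceleration and angular momentum. By (iii), the only parameter of (\ref{rindler}) that the rotation can shift is the mass.

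\item \emph{The case $\gamma_1=-A/r$.} For $0<A<3$, the asymptotically flat static solutions are $F=1-2M/r+c_2r^{s}$, with $s=(A-\sqrt{A^2+16})/2\in(-2,-1)$. Here $\lambda_2=-(s+1)c_2r^{s-2}$ and $\sigma=(s-2)\lambda_2/2$. By (\ref{suff}), Theorem 1(b) applies to every such black hole with $c_2>0$.

\item \emph{The case $\gamma_1=-Ar$.} Here the rotating solutions can be written explicitly. Consider Carter's metric \cite{carter}
\begin{equation}
dS^2=-\frac Q\Sigma(dt_1+p^2dt_2)^2+\frac P\Sigma(dt_1-r^2dt_2)^2+\Sigma\Big(\frac{dr^2}Q+\frac{dp^2}P\Big),\label{carter}
\end{equation}
with $\Sigma=r^2+p^2$ and arbitrary smooth $Q(r)$ and $P(p)$. Put $x=r^2$ and $z=-p^2$, and define
\[
n_1(x)=Q-rQ_r,\qquad n_2(z)=P-pP_p,\qquad D=\frac{n_1-n_2}{x-z},\qquad\partial=\partial_x+\partial_z.
\]
By Eqs. (2.8) and (2.9) of \cite{hamamoto}, the Ricci tensor is diagonal in the frame displayed in (\ref{carter}), with the two double eigenvalues $R^r_{\ r}=D_x$ and $R^p_{\ p}=D_z$. Thus $R=2\,\partial D$. The definition of $D$ gives
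\begin{equation}
D_{xz}=(D_x-D_z)/\Sigma,\qquad\partial\Sigma=0.\label{EPD}
\end{equation}
By (\ref{EPD}), if one eigenvalue vanishes on an open set, so does the other. Apart from Ricci flat metrics, it is therefore enough to treat an invertible Ricci tensor.

\begin{theorem}
Consider (\ref{carter}) on a coordinate rectangle where $rp\ne0$ and the Ricci tensor is invertible. It solves (\ref{eq}) with a closed $\gamma$ if and only if one of the following holds. Either $\gamma=0$ and $R$ is constant, or $\gamma=-A(r\,dr-p\,dp)$ with a constant $A\neq0$ and
\begin{equation}
\begin{aligned}
Q&=c_0-2Mr+c_1r^2+b\,\mathcal E(Ar^2/2),\\
P&=c_0+2lp-c_1p^2+\tilde b\,\mathcal E(-Ap^2/2).
\end{aligned}\label{QP}
\end{equation}
Here $c_0,c_1,M,l,b,\tilde b$ are constants, and $\mathcal E(s)=\sum_{j\ge0}s^j/\big(j!\,(1-2j)\big)$.
\end{theorem}

\begin{proof}
Equation (\ref{eq}) is equivalent to
\[
\gamma=-(\partial\ln|D_x|)\,dx-(\partial\ln|D_z|)\,dz.
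\]
Let $\rho=D_x/D_z$. By (\ref{EPD}), $d\gamma=0$ means $\partial(\rho+1/\rho)=0$. If $\partial\rho$ were nonzero on an open set, we would have $\rho^2=1$ there, a contradiction. So $\partial\rho=0$. Hence $\partial D_x=hD_x$ and $\partial D_z=hD_z$ with one function $h$.

Now (\ref{EPD}) gives $\partial D_{xz}=hD_{xz}$. Differentiating the two preceding relations in $z$ and in $x$ respectively, we get $h_zD_x=h_xD_z=0$. So $h$ is a constant $A/2$, and $\gamma$ has the stated form.

For this $\gamma$, and with no assumption on the Ricci tensor, (\ref{eq}) says that $\partial D-hD$ is a constant $\alpha$. That is,
\[
n_1'-hn_1-\alpha x=n_2'-hn_2-\alpha z.
\]
If $h=0$, this says that $R$ is constant. If $h\ne0$, separation of variables gives $n_1=c_0-c_1x+be^{hx}$ and $n_2=c_0-c_1z+\tilde be^{hz}$. Since $\mathcal E-2s\mathcal E'=e^s$, this is equivalent to (\ref{QP}).
\end{proof}

The first alternative is the known Carter--Pleba\'nski family \cite{carter,plebanski}. Profiles of the type polynomial plus exponential also occur for orthotoric K\"ahler--Ricci solitons \cite{legendre}. The theorem shows that no other nonzero eigenvalue is compatible with Carter's form unless the metric is Ricci flat. This is why Theorem 1 needs a different line element.

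To exhibit black holes, take
\begin{equation}
\begin{aligned}
Q&=\big(1-\tfrac12Aq^2\big)r^2-2Mr+a^2+q^2+b\,\mathcal E(Ar^2/2),\\
P&=a^2+q^2-\big(1-\tfrac12Aq^2\big)p^2-q^2\mathcal E(-Ap^2/2),
\end{aligned}\label{BH}
\end{equation}
with $a,M>0$ and $0\le Aq^2<2$. The function $P$ is even, $P(0)=a^2$, and
\[
P''=-2+Aq^2\big(1-e^{-Ap^2/2}\big)\le-2+Aq^2<0.
\]
So $P$ has exactly two zeros $\pm p_0$, and both are simple. Set $\kappa=-P'(p_0)/2$, $t_1=t-p_0^2\varphi/\kappa$ and $t_2=\varphi/\kappa$. Near either pole, $g_{\varphi\varphi}$ and the squared distance to the axis both equal $2\Sigma(p_0-|p|)/\kappa$ to leading order. The axis is therefore smooth when $\varphi$ has period $2\pi$. The coordinates $dv=dt+(r^2+p_0^2)dr/Q$ and $d\tilde\varphi=d\varphi+\kappa\,dr/Q$ extend the metric across the simple zeros of $Q$. The potential $\Phi=-A(r^2-p^2)/2$ is smooth everywhere.

As $A\to0$, (\ref{BH}) becomes the Kerr--Newman metric. As $a\to0$, with $p=p_0\cos\theta$, it becomes the static solution $F=Q/r^2$ with $\gamma_1=-Ar$. Two subfamilies deserve mention.

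For $b=0$ we obtain the rotating version of the particular solution given in \cite{drh}. It has two horizons whenever $(1-\frac12Aq^2)(a^2+q^2)<M^2$.

For $q=0$ and $A<0$ we have $P=a^2-p^2$. We use $\mathcal E(-s^2)=e^{-s^2}+\sqrt\pi\,s\,\mathrm{erf}\,s$ and absorb a linear term into $M$. This gives
\begin{equation}
Q=r^2-2Mr+a^2+b\big(e^{-s^2}-\sqrt\pi\,s\,\mathrm{erfc}\,s\big),\qquad s=r\sqrt{-A/2}.
\end{equation}
The scalar curvature is $R=Ab\,e^{Ar^2/2}/\Sigma$. The metric approaches the Kerr metric of mass $M$ and angular momentum $Ma$ at a Gaussian rate. The function multiplying $b$ is convex and decreases from $1$ to $0$. Hence there are two horizons whenever $b>0$ and $\sqrt{a^2+b}\le M$.

\item \emph{The other powers $\gamma_1=-Ar^j$.} These include the remaining cases $j=0$ and $j=-3$ of \cite{drh}. Theorem 1(a) applies to each of their black holes that satisfies $\sigma(r_h)\ne0$ and (\ref{nonres}).

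\end{enumerate}

\section{Conclusion}

We have shown that the static vacuum black holes of Modified Algebraic Gravity can be made to rotate. The result holds for an arbitrary eigenvalue $\gamma_1(r)$, under conditions that are read off at the horizon. If the static solution also has power-law behaviour and $F\gamma_1\sigma$ has no zero outside the horizon, the angular momentum reaches infinity. This covers the black holes with Rindler acceleration and negative cosmological constant described in case 1. For $\gamma_1=-Ar$ we found closed forms that do not require slow rotation, and we classified the solutions of Carter's form. We also found that the eigenvalue condition on the substratum must be understood in its symmetrized form.

The frame dragging profile in Theorem 1(a) is a free function, and the outer region is exactly static. So the eigenvalue and the asymptotic parameters do not determine the black hole, and the theory has no uniqueness theorem of the kind known in GR.

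Theorem 1 is restricted to small $J$, in a range that may depend on the chosen differentiability $k$. We leave open its extension to rapid rotation and to degenerate horizons, as well as the stability of the solutions.

\begin{thebibliography}{99}
\bibitem{hansen} D. Hansen and N. Yunes, \emph{Applicability of the Newman--Janis algorithm to black hole solutions of modified gravity theories}, arXiv:1308.6631.
\bibitem{resconi} R. Mignani, E. Pessa and G. Resconi, Gen. Rel. Grav. {\bf 29} (1997) 1049.
\bibitem{licata} I. Licata, H. Moradpour and C. Corda, \emph{The commutator algebra of covariant derivative as general framework for extended gravity. The Rastall theory case and the role of the torsion}, arXiv:1706.06863.
\bibitem{drh} M. H. Daouda, M. E. Rodrigues and M. J. S. Houndjo, \emph{New black holes solutions in a modified gravity}, arXiv:1109.2928.
\bibitem{grumiller} D. Grumiller, Phys. Rev. Lett. {\bf 105} (2010) 211303.
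\bibitem{catino} G. Catino and P. Mastrolia, \emph{A potential generalization of some canonical Riemannian metrics}, arXiv:1705.10599.
\bibitem{hartle} J. B. Hartle, Astrophys. J. {\bf 150} (1967) 1005.
\bibitem{heilig} U. Heilig, Commun. Math. Phys. {\bf 166} (1995) 457.
\bibitem{corvino} J. Corvino, Commun. Math. Phys. {\bf 214} (2000) 137.
\bibitem{hall} G. S. Hall and D. P. Lonie, \emph{Holonomy groups and spacetimes}, arXiv:gr-qc/0310076.
\bibitem{levinson} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill (1955), Chapter 3, Theorem 8.1.
\bibitem{carter} B. Carter, Commun. Math. Phys. {\bf 10} (1968) 280.
\bibitem{hamamoto} N. Hamamoto, T. Houri, T. Oota and Y. Yasui, \emph{Kerr-NUT-de Sitter curvature in all dimensions}, arXiv:hep-th/0611285.
\bibitem{plebanski} J. F. Pleba\'nski, Ann. Phys. {\bf 90} (1975) 196.
\bibitem{legendre} E. Legendre and C. W. T{\o}nnesen-Friedman, \emph{Toric generalized K\"ahler--Ricci solitons with Hamiltonian 2-form}, arXiv:1103.4706.
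\end{thebibliography}

\end{document}
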